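# Optimal Mechanisms for Manipulable Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** A designer allocates on the basis of data that agents can manipulate at privately known costs. She knows the means and covariances of the agents' characteristics, and she may use any mechanism, including nonlinear rules, communication and randomization. We find a mechanism with the best guaranteed accuracy, for any number of features, any correlation structure and a broad class of convex costs. It averages finitely many linear rules and checks one of them at random. It weakly underutilizes the data in every environment. In the model of Frankel and Kartik (2022) it reduces to their flattened linear rule, which is therefore minimax among all mechanisms. When its slope is below one, that rule is essentially the only minimax mechanism, and it is exactly Bayes optimal under a compactly supported prior with the given moments.

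*JEL Classification:* C72; D81; D82

*Keywords:* Goodhart's Law; Robust Mechanism Design; Strategic Classification

## 1. Introduction

Lenders, universities and welfare agencies judge people by records that those people can influence. Some people are better at this than others, so rewarding a good record makes the record harder to interpret. What is the best way to use such data?

Frankel and Kartik (2022) give an influential answer: commit to a rule that responds less to the data than a regression would recommend. Their answer, and its multidimensional counterparts in Ball (2025) and Björkegren, Blumenstock and Knight (2020), is derived by optimizing over linear rules. But a designer has many other options. She could cap scores, penalize suspiciously good ones, offer a menu of tests, or randomize. Each might separate skilled manipulators from deserving agents. It is thus unclear whether flattening is a good response to manipulation or only the best response within a narrow class.

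We remove the restriction on mechanisms. The optimal linear rule is computed from the first two moments of the agents' characteristics. We give the designer that same information and ask what accuracy she can guarantee.

Our main result, Proposition 1, solves this problem. An optimal mechanism is a *spot check*. The designer posts a finite list of linear rules, and the agent states the data he would produce under each. One rule is drawn at random, and he is asked to produce the corresponding data. If he does, he receives the average of his scores under all the listed rules. The best list solves a convex program. The matching lower bound is strong: there are priors under which no mechanism does appreciably better, even one tailored to the prior.

The solution has three implications.

First, the list contains a single rule in the model of Frankel and Kartik, and also under Ball's covariance assumptions. Their optimal linear rules are therefore minimax among all mechanisms. For example, let the natural action and gaming ability be uncorrelated with unit variances. The best linear rule has slope about 0.59 and mean squared error about 0.289. No mechanism guarantees a smaller error. Indeed, Proposition 3 constructs a compactly supported population with these moments in which no mechanism achieves one.

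Second, underutilization is general. Among linear rules, the conclusion reverses when the designer cares enough about gaming ability. Among all mechanisms it does not: the optimal allocation never overreacts, whatever the target, the correlations or the number of features (Proposition 2). In the region where Frankel and Kartik obtain a reversal, a spot check with two rules achieves the first best.

Third, there is a simple test of whether linearity is costly. With one feature and quadratic costs, a nonconstant linear rule that satisfies the designer's first-order condition is optimal among all mechanisms if and only if it weakly underutilizes the data.

Our criterion is worst-case accuracy. We do not solve the Bayesian problem for every prior, and a designer who knows more than two moments may do better. Section 4.2 returns to this point.

**Related Literature.** The model of natural actions and gaming abilities is from Frankel and Kartik (2019, 2022). The latter paper proposes extending its analysis to nonlinear models. Ball (2025) shows that commitment reduces the information lost to manipulation when there are many features. He also shows that random linear scores do not help in his setting, and that a nonlinear signaling equilibrium can outperform the linear one. Björkegren, Blumenstock and Knight (2020) derive the first-order condition for the best linear rule. Kaur et al. (2026) connect strategic linear prediction to generalized ridge regression. The new content of our ridge formula is a sign condition that makes it necessary and sufficient for optimality among all mechanisms.

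Perez-Richet and Skreta (2022), Qiu and Shan (2025) and Li and Qiu (2026) study richer mechanisms for manipulable evidence in approval and assignment problems.

Our approach follows the robust foundations for linear contracts in Carroll (2015), Dütting, Roughgarden and Talgam-Cohen (2019) and Zuo (2026). Tang, Ho and Liu (2021) apply Carroll's approach to strategic features when the agent's available actions are only partly known. Kambhampati (2023) and Peng and Tang (2024) show that randomization improves robust contracts, and Ederer, Holden and Meyer (2018) use random linear incentives to deter gaming. In the robust contracting papers the uncertainty concerns the agent's technology. Here it concerns the distribution of a multidimensional type that the designer wants to estimate. Moment restrictions of this kind appear in Delage and Ye (2010) and Carrasco et al. (2018).

Two of our tools have familiar sources. The lower bound adapts the equal-revenue weighting of incentive constraints from the theory of optimal auctions (Myerson, 1981). Eliciting a contingent plan and carrying out a random part of it goes back to Becker, DeGroot and Marschak (1964).

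## 2. Model

### 2.1. The Environment

An agent has type $\theta=(\eta,\gamma,\xi)\in\Theta=\mathbb R^d\times G\times\mathbb R^l\subset\mathbb R^n$. Here $\eta$ is his natural action and $\gamma$ is his gaming ability. The vector $\xi$, which may be absent, contains characteristics that do not affect his payoff. He need not observe $\xi$.

The agent produces data $x\in\mathbb R^d$ and receives an allocation $y\in\mathbb R$. His payoff is $y-c_\theta(x)$. The designer's loss is $(y-T)^2$, where the *target* $T=\tau\cdot\theta$ is any linear function of the type.

Write $z=x-\eta$. We allow either of two cost specifications.

**(C) Convex costs.** The features are divided into groups $j=1,\dots,m$, the set of abilities is $G=\mathbb R^m_+$, and
$$c_\theta(x)=\sum_j\gamma_j\,c_j(z_j/\gamma_j).$$
Each $c_j$ is finite, nonnegative and strictly convex, with $c_j(0)=0$ and $c_j(u)/|u|\to\infty$ as $|u|\to\infty$. If $\gamma_j=0$, the $j$th term is zero at $z_j=0$ and infinite elsewhere.

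**(Q) Matrix costs.** The set $G$ is the cone of positive semidefinite $d\times d$ matrices, within the space of symmetric matrices under the trace inner product. An agent with ability $\gamma=\Gamma$ pays $\frac12z^\top\Gamma^{+}z$ if $z$ is in the range of $\Gamma$, and an infinite cost otherwise. Here $\Gamma^+$ is the pseudoinverse.

There is a *single gaming ability* if $G=\mathbb R_+$. The *baseline model* has $d=1$, $\theta=(\eta,\gamma)$, $T=\eta$ and cost $z^2/(2\gamma)$. This is the model of Frankel and Kartik (2022) in its gaming-ability interpretation, with their manipulability parameter absorbed into $\gamma$. Ball's model is (C) with quadratic costs and one group per feature. The model of Björkegren, Blumenstock and Knight is (C) with quadratic costs and one group.

### 2.2. Mechanisms

The designer commits to a procedure in which she may exchange messages with the agent and randomize, both before and after he chooses $x$. Given a best response for each type, the procedure induces a distribution $P_\theta$ over $(x,y)$. We require that $P_\theta$ be measurable in $\theta$, and that $y$ and $c_\theta(x)$ be integrable under it.

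Any type can copy any other, so
$$\mathbb E_\theta[y-c_\theta(x)]\ \ge\ \mathbb E_{\theta'}[y-c_\theta(x)]\qquad\text{for all }\theta,\theta'\in\Theta.\tag{IC}$$
Our lower bounds use nothing else, and we call any family $(P_\theta)$ with these properties a *mechanism*. In particular, the designer may select among best responses, and there is no participation constraint.

### 2.3. The Designer's Problem

Let $\mu$ and $\Sigma\succ0$ be the mean and covariance matrix of some distribution on $\Theta$. Nonsingularity of $\Sigma$ implies that $\mu$ is in the interior of $\Theta$. Unless we say otherwise, variances and covariances refer to a distribution with these moments.

Let $\mathcal F$ be the set of priors on $\Theta$ with mean $\mu$ and covariance matrix at most $\Sigma$ in the semidefinite order. The loss of mechanism $M$ under prior $F$ is
$$\mathcal L(M,F)=\int\mathbb E_\theta[(y-\tau\cdot\theta)^2]\,dF(\theta).$$
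A mechanism is *optimal* if it minimizes $\sup_{F\in\mathcal F}\mathcal L(M,F)$. We will also treat the case in which the covariance matrix is known to equal $\Sigma$.

### 2.4. Preliminaries

**Linear rules.** Under the rule $y=b_0+b\cdot x$, type $\theta$ obtains $b_0+\pi_\theta(b)$, where $\pi_\theta(b)=\max_x\{b\cdot x-c_\theta(x)\}$. Under (C) and (Q), respectively,
$$\pi_\theta(b)=b\cdot\eta+\sum_j\gamma_j\pi_j(b_j),\qquad \pi_\theta(b)=b\cdot\eta+\tfrac12b^\top\Gamma b.$$
Here $\pi_j$ is the convex conjugate of $c_j$, which is finite and continuously differentiable. The agent's unique best response is
$$X_b(\theta)=\nabla\pi_\theta(b)=\eta+Z_b(\gamma).$$
The manipulation $Z_b(\gamma)$ is linear in $\gamma$, continuous in $b$, and zero at $b=0$. We extend $X_b$ and $Z_b$ linearly to arguments outside $\Theta$ and $G$.

The agent's score is also linear in his type:
$$b\cdot X_b(\theta)=s(b)\cdot\theta,\qquad s(b)=(b,h(b),0),$$
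where $h_j(b_j)=b_j\cdot\nabla\pi_j(b_j)$ under (C) and $h(b)=bb^\top$ under (Q). With the best intercept, the rule has loss $(s(b)-\tau)^\top\Sigma(s(b)-\tau)$.

A linear rule is a *fixed point* if it equals the regression of $T$ on the data it induces. At a fixed point, $\operatorname{Cov}(y-T,X_b)=0$.

**Spot checks.** Fix slopes $b^1,\dots,b^J$, positive probabilities $\nu_1,\dots,\nu_J$, and an intercept $b_0$. The agent first pledges data $x^1,\dots,x^J$. The designer then draws an index $j$ with probability $\nu_j$ and announces it. The agent produces $x$ and receives
$$y=b_0+\sum_i\nu_i\,b^i\cdot x^i+b^j\cdot(x-x^j)-|x-x^j|.$$
If he plans to produce $a^j$ after draw $j$, his expected payoff is
$$b_0+\sum_j\nu_j\left[b^j\cdot a^j-c_\theta(a^j)-|a^j-x^j|\right].$$
His unique best response is therefore $a^j=x^j=X_{b^j}(\theta)$. Whichever index is drawn, he receives
$$y=b_0+\Big(\sum_j\nu_js(b^j)\Big)\cdot\theta.\tag{1}$$
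The pledges let the designer randomize incentives without adding noise to the allocation. When $J=1$, the outcome is that of an ordinary linear rule.

By (1), spot checks implement exactly the coefficient vectors in
$$K=\operatorname{conv}\{s(b):b\in\mathbb R^d\}.$$

**Lemma 1.**

1. *The set $K$ is closed. Under (Q), $K=\{(b,W,0):W\succeq bb^\top\}$. Under (C) with every $h_j$ convex, $K=\{(b,w,0):w_j\ge h_j(b_j)\text{ for all }j\}$.*
2. *If $v\in\mathbb R^n$ and $\inf_b s(b)\cdot v>-\infty$, then $v\in\Theta$.*

All proofs are in the Appendix.

## 3. Analysis

### 3.1. Main Result

Since $K$ is closed and convex, the problem
$$L^*=\min_{s\in K}\ (s-\tau)^\top\Sigma(s-\tau)\tag{2}$$
has a unique solution $s^*$. Under (Q) it is a semidefinite program. Define
$$y^*(\theta)=\tau\cdot\mu+s^*\cdot(\theta-\mu).$$

**Proposition 1.** *Over all mechanisms,*
$$\min_M\ \sup_{F\in\mathcal F}\mathcal L(M,F)\ =\ \sup_{F\in\mathcal F}\ \inf_M\mathcal L(M,F)\ =\ L^*.$$
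*More precisely:*

1. *A spot check with at most $n+1$ rules implements $y^*$ and has loss at most $L^*$ under every $F\in\mathcal F$.*
2. *For every $\varepsilon>0$, there is a finitely supported $F\in\mathcal F$ under which every mechanism has loss at least $L^*-\varepsilon$.*
3. *That prior can be chosen to have covariance exactly $\Sigma$ if there is a single gaming ability, or if some elliptical density on $\Theta$ has moments $(\mu,\Sigma)$.*
4. *If the target depends on $\xi$ and the agent does not observe $\xi$, then every optimal mechanism gives every type the allocation $y^*(\theta)$ with probability one.*

Part 3 covers the single-ability models of Section 2.1 and Ball's model with an elliptical density. Part 4 applies when the target is a quality that the agent's own information predicts only imperfectly.

To see the logic of the lower bound, consider the direction in which the candidate allocation errs:
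$$v=\Sigma(s^*-\tau)=\operatorname{Cov}(y^*-T,\theta).$$
The first-order condition for (2) is
$$\psi^*\equiv s^*\cdot v=\min_b\ s(b)\cdot v.\tag{3}$$
By Lemma 1, the vector $v$ is itself a possible type. Since $(s^*-\tau)\cdot v=L^*$, large multiples of this type are overrated whenever $L^*>0$. Condition (3) says that no linear rule gives them a lower score.

A nonlinear mechanism can give any one of these types less. The next lemma shows that it cannot do so across many scales at once. Let $v^\circ$ denote $v$ with its gaming ability set to zero.

**Lemma 2.** *Let $v\in\Theta$ satisfy $s(b)\cdot v\ge\psi$ for all $b$. Fix $a>0$ and $r>1$. Let $t_k=ar^k$ and $\theta_k=t_kv$ for $k=1,\dots,N$, and let $\theta_0=t_1v^\circ$. In every mechanism, the expected allocations $y_k$ of these types satisfy*
$$\sum_{k=1}^N\frac{y_k-y_{k-1}}{t_k}\ \ge\ (N-1)\,\psi\log r.$$

For $r$ near one and $N$ large, the lemma says that allocations rise along the ray through $v$ at an average rate of at least approximately $\psi$. We give $\theta_k$ probability proportional to $t_k^{-2}$, so that every scale contributes equally to the variance. Under this prior every mechanism makes, on average, nearly the error that $y^*$ makes, or a larger one.

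The optimal spot check often consists of a single rule. The convexity hypothesis in the next result holds for all quadratic and power costs.

**Corollary 1.** *Assume (C), with every $h_j$ convex.*

1. *Suppose there is a single gaming ability, and let $(b^\circ,w^\circ)$ be the coefficients in the regression of $T$ on $(\eta,\gamma)$. If $w^\circ\le h(b^\circ)$, a linear rule is optimal. If $w^\circ>h(b^\circ)$, no linear rule is optimal, and $y^*$ is the fitted value of that regression.*
2. *Suppose the gaming abilities are nonnegatively correlated with one another and uncorrelated with $\eta$ and $T$. Then a linear rule is optimal.*

In the baseline model $(b^\circ,w^\circ)=(1,0)$. So the rule of Frankel and Kartik is optimal among all mechanisms, for every correlation between $\eta$ and $\gamma$. The covariance hypotheses in part 2 are Ball's Assumptions A3 and A4, so his optimal linear screening rule is likewise optimal among all mechanisms.

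### 3.2. Underutilization and Flattening

A general mechanism has no single slope, so we need definitions that do not refer to one. Say that an allocation *weakly underutilizes* the data if $\operatorname{Cov}(T-y,y)\ge0$. When the inequality is strict, the designer would gain ex post by stretching the allocations away from their mean.

We measure flatness by what agents spend on manipulation. In the baseline model a linear rule with slope $b$ induces the cost $\gamma b^2/2$, so this agrees with comparing absolute slopes.

Say that costs are *quadratic* under (Q), or under (C) when every $c_j$ is a quadratic form. Then $X_b(\theta)=\eta+\Gamma b$, for a symmetric matrix $\Gamma$ that is linear in $\gamma$.

**Proposition 2.**

1. *The allocation $y^*$ satisfies $\operatorname{Cov}(T-y^*,y^*)\ge0$, with equality if and only if $\operatorname{Cov}(T-y^*,\eta)=0$. The inequality is strict if the target depends only on $\eta$ and $L^*>0$.*
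2. *Suppose costs are quadratic. Consider a linear rule $b$ with its best intercept, and let $C=\operatorname{Cov}(y-T,\Gamma)$, computed entry by entry. The rule is optimal among all mechanisms if and only if*
$$\big(\operatorname{Var}(X_b)+C\big)\,b=\operatorname{Cov}(X_b,T)\qquad\text{and}\qquad C\succeq0.\tag{4}$$
3. *Let $b^{\rm fp}$ be a fixed point with allocation $y^{\rm fp}$, and let $g=\operatorname{Cov}(y^{\rm fp}-T,\gamma)$. Suppose $g\in G$. Then moving from the fixed point to an optimal spot check lowers the expected manipulation cost of an agent with ability $g$ by at least $\operatorname{Var}(y^*-y^{\rm fp})$.*
4. *Suppose there is a single gaming ability and $T=\tau_\eta\cdot\eta$. Take any fixed point with $\tau_\eta\cdot Z_{b^{\rm fp}}(1)>0$. Every agent with $\gamma>0$ has a strictly lower expected manipulation cost under an optimal spot check than at that fixed point.*

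The equation in (4) is the first-order condition of the linear problem. When $C\succeq0$, it says that the rule is a generalized ridge regression on its own data. It also implies $\operatorname{Cov}(T-y,y)=b^\top Cb$, which gives the one-feature test stated in the Introduction.

The hypothesis in part 4 says that manipulation at the fixed point makes agents look better. In the baseline model it reads $b^{\rm fp}>0$. Parts 1 and 4 thus extend the underutilization and flattening conclusions of Frankel and Kartik's Proposition 2 to many features, general convex costs and unrestricted mechanisms.

### 3.3. A Least Favorable Prior

The priors behind Proposition 1 use increasingly extreme types as $\varepsilon\to0$. In the baseline model this can be avoided. Let $\beta$ be the slope of the optimal linear rule. Frankel and Kartik (2022) show that $\beta<1$ if and only if $\operatorname{Corr}(\eta,\gamma)>-2\sigma_\gamma/\sigma_\eta$, where $\sigma_\eta$ and $\sigma_\gamma$ are the standard deviations. This includes all cases of nonnegative correlation.

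**Proposition 3.** *In the baseline model, suppose $\beta<1$.*

1. *There is a compactly supported prior $F^*$, with mean $\mu$ and covariance exactly $\Sigma$, such that every mechanism satisfies*
$$\mathcal L(M,F^*)\ \ge\ L^*+\int\mathbb E_\theta\big[(y-y^*(\theta))^2\big]\,dF^*(\theta).$$
*In particular, the optimal linear rule is Bayes optimal among all mechanisms under $F^*$.*
2. *Suppose a mechanism has loss at most $L^*$ under every compactly supported prior with moments $(\mu,\Sigma)$. Then every type with $\gamma>0$ produces $x=\eta+\beta\gamma$ and receives $y^*(\theta)$ in expectation. In particular, every other deterministic rule $y=Y(x)$ has a strictly worse guarantee.*

*Remark 1.* Uniqueness fails when $\beta>1$. Shift the common origin of $\eta$, $x$ and $y$ so that the optimal linear rule is $y=\beta x$, and consider $Y(x)=\min\{\beta x,x\}$. Types with $\eta+\beta\gamma\le0$ are unaffected. Every other type has an error $y-\eta$ in $[\gamma,\beta\gamma]$. This is smaller than its error $(\beta-1)(\eta+\beta\gamma)+\beta\gamma$ under the linear rule. So $Y$ is optimal as well.

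## 4. Discussion

### 4.1. When Linear Rules Are Not Enough

Frankel and Kartik also consider a target that puts weight $\kappa$ on gaming ability. In their notation, $T=(1-\kappa)\eta+\kappa\gamma$ and $X_b=\eta+mb\gamma$. For uncorrelated types, their Proposition 5 shows that the best linear rule is steeper than the fixed point exactly when $\kappa>m(1-\kappa)^2$. They observe that this threshold does not depend on the variances.

Corollary 1 explains why. The inequality says that the target lies in the interior of $K$. A spot check with the two equally likely slopes
$$1-\kappa\ \pm\ \sqrt{\kappa/m-(1-\kappa)^2}$$
and intercept zero then gives every agent exactly his target, under every prior. Steepening is useful only because a single slope must serve as the weight on both $\eta$ and $\gamma$. At or below the threshold, the best linear rule is optimal among all mechanisms.

Spot checks can also help when the designer does not care about gaming ability. Take two features with costs $z_j^2/(2\gamma_j)$, and let $T=\eta_1$. Let all four characteristics have unit variance and be uncorrelated, except that $\operatorname{Corr}(\gamma_1,\gamma_2)=\rho<0$. The objective in (2) is
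$$(1-b_1)^2+b_2^2+(1-\rho^2)w_1^2+(w_2+\rho w_1)^2.$$
Its solution has $b_2=0$ and $w_2=-\rho w_1>0$. The designer randomizes the sign of the incentive on the second feature. This measures $\gamma_2$, which she uses to correct for $\gamma_1$.

Here $L^*\le1-\rho^2$, which vanishes as $\rho\to-1$. Every linear rule has loss at least $(1-b_1)^2+b_2^2+(b_1^2-b_2^2)^2$, which is bounded away from zero. The restriction to linear rules can therefore multiply the loss by an arbitrarily large factor.

### 4.2. The Designer's Information

In Proposition 1 the unfavorable prior is chosen before the mechanism. The guarantee therefore cannot be improved by learning the prior from past data. Nor can it be improved by comparing independently drawn agents, as in a contest, since each agent's interim outcome still satisfies (IC).

Additional restrictions on the prior are a different matter. Our unfavorable priors make $\eta$ and $\gamma$ dependent even when they are uncorrelated, and they put some mass far from the mean. The lower bound does not cover a designer who knows that the characteristics are independent or are confined to a small set. With several gaming abilities, we have established the result for an exactly known covariance matrix only under the elliptical condition in part 3.

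## 5. Conclusion

For a designer who knows the first two moments of the population, mechanism design with manipulable data reduces to a projection onto the convex hull of the allocations that linear rules produce. The projection is implemented by a spot check, and it never overreacts to the data. In the leading models it is a single flattened linear rule, so no added complexity improves that rule's guarantee. It remains open how much can be gained from qualitative knowledge about the population, such as independence between natural actions and gaming abilities.

## A. Appendix: Proofs

### A.1. Proof of Lemma 1

*Part 1.* Under (Q), the possible pairs of mean and second-moment matrix of a finitely supported random vector are exactly the pairs $(b,W)$ with $W\succeq bb^\top$. This set is closed.

Under (C), $K$ is the product of the convex hulls of the graphs of the $h_j$, with zero in the $\xi$ coordinates. Fix a group and drop its index. The function $h$ is continuous, and for every $R\ge0$,
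$$h(b)=\pi(b)+c(\nabla\pi(b))\ \ge\ \pi(b)\ \ge\ R|b|-\max_{|z|\le R}c(z).$$
So $h\ge0$ and $h(b)/|b|\to\infty$. A horizontal line through any point above the graph therefore meets the graph on both sides of that point. Hence the convex hull of the graph equals the convex hull of the epigraph. This proves the formula for convex $h$.

For closedness, take a convergent sequence in the hull. By Carathéodory's theorem, write its terms as $\sum_i\lambda_i(b^i,h(b^i))$ with a fixed number of summands. Pass to a subsequence along which each $\lambda_i$ converges and each $b^i$ either converges or diverges in norm. In the divergent case $\lambda_ih(b^i)$ is bounded, so $\lambda_i|b^i|\to0$ and $\lambda_i\to0$. Since $h\ge0$, the limit lies on or above a convex combination of the limits of the other points. It therefore belongs to the hull.

*Part 2.* In both specifications, $(0,w,0)\in K$ for every $w\in G$. If $s(b)\cdot v$ is bounded below, then $w\cdot v_\gamma$ is bounded below on the cone $G$. Hence $w\cdot v_\gamma\ge0$ for all $w\in G$. Both cones are self-dual, so $v_\gamma\in G$. ∎

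### A.2. Proof of Lemma 2

Since $b\cdot\nabla\pi_v(b)=s(b)\cdot v\ge\psi$ for all $b$,
$$\pi_v(rb)-\pi_v(b)=\int_1^r s(ub)\cdot v\,\frac{du}{u}\ \ge\ \psi\log r.$$
The function $c_v$ is closed, proper and convex, so it is the conjugate of $\pi_v$. Therefore
$$c_v(x/r)=\sup_b\{b\cdot x-\pi_v(rb)\}\ \le\ c_v(x)-\psi\log r.\tag{A.1}$$
Both cost specifications also satisfy $c_{tv}(x)=t\,c_v(x/t)$ for $t>0$.

For $k\ge1$, let $q_k=\mathbb E_{\theta_k}[c_v(x/t_k)]\in[0,\infty)$. Type $\theta_k$ obtains $y_k-t_kq_k$. For $k\ge2$, (A.1) shows that his expected cost of copying $\theta_{k-1}$ is at most $t_k(q_{k-1}-\psi\log r)$. So (IC) gives
$$\frac{y_k-y_{k-1}}{t_k}\ \ge\ q_k-q_{k-1}+\psi\log r.$$

Type $\theta_0$ cannot manipulate, so he produces his natural action. Type $\theta_1$ has the same natural action and can copy him at no cost. Hence $(y_1-y_0)/t_1\ge q_1$. Adding the $N$ inequalities and using $q_N\ge0$ proves the lemma. ∎

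### A.3. Proof of Proposition 1

Write $e=s^*-\tau$, so that $v=\Sigma e$ and $L^*=e\cdot v$.

Part 1 follows from (1), Carathéodory's theorem, and the identity $y^*(\theta)-\tau\cdot\theta=e\cdot(\theta-\mu)$. Parts 1 and 2 imply the displayed equalities.

If $L^*=0$, part 2 is trivial, and the construction in Step 3 applied to $(\mu,\Sigma)$ gives part 3. Part 4 does not arise, because $\tau\in K$ forces $\tau_\xi=0$. So assume $L^*>0$.

*Step 1: every mechanism errs along the ray.* By (3) and Lemma 1, Lemma 2 applies to $v$ with $\psi=\psi^*$. Define
$$L_r=\psi^*\frac{\log r}{1-1/r}-\tau\cdot v.$$
As $r\downarrow1$, $L_r\to\psi^*-\tau\cdot v=L^*$. Fix $r$ with $L_r>0$.

Put $t_0=t_1$, and let $u_k=(y_k-\tau\cdot\theta_k)/t_k$ for $k=0,\dots,N$. The targets satisfy
$$\sum_{k=1}^N\frac{\tau\cdot\theta_k-\tau\cdot\theta_{k-1}}{t_k}=\tau\cdot(v-v^\circ)+(N-1)(1-1/r)\,\tau\cdot v.$$
Subtracting this from the inequality of Lemma 2 yields
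$$(1-1/r)\sum_{k=1}^{N-1}u_k+u_N-u_0\ \ge\ (N-1)(1-1/r)L_r-\tau\cdot(v-v^\circ).$$
For large $N$ the right side is positive, and the Cauchy–Schwarz inequality gives
$$\frac1N\sum_{k=0}^Nu_k^2\ \ge\ A_N\equiv\frac{\big[(N-1)(1-1/r)L_r-\tau\cdot(v-v^\circ)\big]^2}{N\big[(N-1)(1-1/r)^2+2\big]}.\tag{A.2}$$
The number $A_N$ depends on neither $a$ nor the mechanism, and $A_N\to L_r^2$ as $N\to\infty$.

*Step 2: the prior.* Fix $\lambda\in(0,1)$. Let $F_a$ put mass $\lambda/(NL^*t_k^2)$ on $\theta_k$ for each $k=0,\dots,N$. Put the remaining mass on the point $\mu_a$ that makes the overall mean $\mu$.

Let $a\to\infty$ with $r$ and $N$ fixed. The types $\theta_k$ have total mass $O(a^{-2})$ and contribute $O(a^{-1})$ to the mean. Thus $\mu_a\to\mu$, and $F_a$ is a prior on $\Theta$ for large $a$. Its covariance matrix converges to
$$S=\frac{\lambda}{L^*}\Big(vv^\top+\frac1Nv^\circ v^{\circ\top}\Big).$$
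For every vector $p$ we have $(p\cdot v)^2=(p^\top\Sigma e)^2\le(p^\top\Sigma p)L^*$. Hence $\lambda vv^\top/L^*\prec\Sigma$, and so $S\prec\Sigma$ for large $N$. For such $N$ and large $a$, it follows that $F_a\in\mathcal F$.

By Jensen's inequality and (A.2), every mechanism satisfies
$$\mathcal L(M,F_a)\ \ge\ \frac{\lambda}{NL^*}\sum_{k=0}^Nu_k^2\ \ge\ \frac{\lambda A_N}{L^*}.$$
Choose $r$ and $\lambda$ near one, then $N$ large, and finally $a$ large. This proves part 2.

*Step 3: exact covariance.* Replace the atom at $\mu_a$ by a distribution with mean $\mu_a$ and covariance $\Sigma_a$, where $\Sigma_a$ is chosen to make the overall covariance $\Sigma$. The bound in Step 2 is unaffected. As $a\to\infty$, $\Sigma_a\to\Sigma-S$, and $0\prec\Sigma-S\preceq\Sigma$. It remains to find a finitely supported distribution on $\Theta$ with moments $(\mu_a,\Sigma_a)$.

Suppose there is a single gaming ability. Any positive mean and variance are attained by a two-point distribution on $(0,\infty)$. Draw $\gamma$ in this way. Let the other coordinates be the required affine function of $\gamma$ plus independent, finitely supported noise with the residual covariance.

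Suppose instead that an elliptical density on $\Theta$ has moments $(\mu,\Sigma)$. Under it, $(\theta-\mu)^\top\Sigma^{-1}(\theta-\mu)$ is nonconstant with mean $n$. By elliptical symmetry and convexity, $\Theta$ contains the ellipsoid $\{\theta:(\theta-\mu)^\top\Sigma^{-1}(\theta-\mu)\le n'\}$ for some $n'>n$. Let $f_1,\dots,f_n$ be an orthonormal basis. For large $a$, the $2n$ points $\mu_a\pm\sqrt n\,\Sigma_a^{1/2}f_i$ lie in that ellipsoid. The uniform distribution on them has the required moments.

*Step 4: uniqueness.* Fix $(\eta,\gamma)$. Since $e_\xi=-\tau_\xi\ne0$, we can choose $\xi$ so that $\bar\theta=(\eta,\gamma,\xi)$ and $p=\bar\theta-\mu$ satisfy $e\cdot p=0$. Then $y^*(\bar\theta)=\tau\cdot\bar\theta$.

Repeat Step 2 with an additional atom of mass $\alpha>0$ at $\bar\theta$. Now $\mu_a\to\mu-\frac{\alpha}{1-\alpha}p$, and the covariance converges to $S+\frac{\alpha}{1-\alpha}pp^\top$. Fix $\alpha$ small enough that the first limit is interior to $\Theta$ and $\frac{\alpha}{1-\alpha}p^\top\Sigma^{-1}p<1$.

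The vectors $\Sigma^{-1/2}v$ and $\Sigma^{-1/2}p$ are orthogonal, because their inner product is $e\cdot p$. Therefore
$$\frac{\lambda}{L^*}vv^\top+\frac{\alpha}{1-\alpha}pp^\top\prec\Sigma\qquad\text{for every }\lambda<1.$$
The argument of Step 2 now gives
$$\sup_{F\in\mathcal F}\mathcal L(M,F)\ \ge\ L^*+\alpha\,\mathbb E_{\bar\theta}\big[(y-y^*(\bar\theta))^2\big].$$
So an optimal mechanism gives $\bar\theta$ the allocation $y^*(\bar\theta)$ with probability one. Neither $P_\theta$ nor $y^*(\theta)$ depends on $\xi$, and part 4 follows. ∎

### A.4. Proof of Corollary 1

Some prior in $\mathcal F$ has covariance exactly $\Sigma$. So, by Proposition 1, a linear rule with its best intercept is optimal if and only if $s(b)=s^*$.

*Part 1.* Let $s^\circ=(b^\circ,w^\circ,0)$. On the subspace with zero $\xi$ coordinates, the objective in (2) equals $(s-s^\circ)^\top\Sigma(s-s^\circ)$ plus a constant. Within that subspace, $K$ is the epigraph of $h$. If $w^\circ\ge h(b^\circ)$, then $s^*=s^\circ$, which is on the graph of $h$ only in the case of equality. Otherwise the projection of $s^\circ$ lies on the boundary of the epigraph, which is the graph.

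*Part 2.* The objective at $(b,w,0)$ is $\operatorname{Var}(b\cdot\eta-T)+w^\top\operatorname{Var}(\gamma)w$. It is nondecreasing in each coordinate of $w\ge0$. Replacing $w^*$ by $h(b^*)$ therefore does not raise it. Uniqueness of $s^*$ gives $w^*=h(b^*)$. ∎

### A.5. Proof of Proposition 2

*Part 1.* We have $\operatorname{Cov}(T-y^*,y^*)=-s^*\cdot v=-\psi^*$. By (3), $\psi^*$ is the minimum over $b$ of $b\cdot v_\eta+h(b)\cdot v_\gamma$. The second term is nonnegative because $v_\gamma\in G$. It equals $b\cdot Z_b(v_\gamma)$, so it is $o(|b|)$ near zero. Hence $\psi^*\le0$, with equality if and only if $v_\eta=0$.

If the target depends only on $\eta$, then $L^*=\psi^*-\tau_\eta\cdot v_\eta$. In that case $v_\eta=0$ implies $L^*=0$.

*Part 2.* Let $\tilde v=\Sigma(s(b)-\tau)$. Since (2) is convex, $s(b)=s^*$ if and only if $b$ minimizes
$$b'\mapsto s(b')\cdot\tilde v=b'\cdot\tilde v_\eta+b'^\top Cb'.$$
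This holds if and only if $C\succeq0$ and $\tilde v_\eta=-2Cb$. The last equation is equivalent to the one in (4), because
$$\operatorname{Var}(X_b)b-\operatorname{Cov}(X_b,T)=\operatorname{Cov}(y-T,X_b)=\tilde v_\eta+Cb.$$

*Part 3.* Let $s^{\rm fp}=s(b^{\rm fp})$ and $\tilde v=\Sigma(s^{\rm fp}-\tau)$. The fixed-point condition and the linearity of $X_b$ give $X_{b^{\rm fp}}(\tilde v)=0$. Hence $s^{\rm fp}\cdot\tilde v=0$. Using (3),
$$-s^*\cdot\tilde v=(s^{\rm fp}-s^*)\cdot\tilde v=(s^{\rm fp}-s^*)\cdot v+\operatorname{Var}(y^{\rm fp}-y^*)\ \ge\ \operatorname{Var}(y^{\rm fp}-y^*).$$

If $g\in G$, then $\tilde v$ is a type with ability $g$, and his action at the fixed point is $0$. Under any slope $b$ he weakly prefers $X_b(\tilde v)$ to $0$, so
$$c_{\tilde v}(X_b(\tilde v))\le c_{\tilde v}(0)+s(b)\cdot\tilde v.$$
Average this over the slopes of the spot check. His expected cost is at most $c_{\tilde v}(0)+s^*\cdot\tilde v$, which gives the claimed reduction. The cost incurred under a given slope depends only on gaming ability, so the same holds for every agent with ability $g$.

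*Part 4.* In the notation of part 3, $\tilde v_\eta=-Z_{b^{\rm fp}}(g)$. Therefore
$$\operatorname{Var}(y^{\rm fp}-T)=(s^{\rm fp}-\tau)\cdot\tilde v=g\ \tau_\eta\cdot Z_{b^{\rm fp}}(1).$$
Since $Z_{b^{\rm fp}}(1)\ne0$, we have $h(b^{\rm fp})>0$ and so $s^{\rm fp}\ne\tau$. The variance is thus positive, and $g>0$.

Moreover $y^*\ne y^{\rm fp}$. Otherwise we would have both $L^*>0$ and $\operatorname{Cov}(T-y^*,y^*)=0$, contrary to part 1. Part 3 now gives a strict reduction in cost at ability $g$. Costs under a given slope are proportional to $\gamma$, so the reduction is strict at every $\gamma>0$. ∎

### A.6. Proof of Proposition 3

Let $g=v_\gamma$. By (3), $\beta$ minimizes $bv_\eta+b^2g$. So $g\ge0$ and $v=g(-2\beta,1)$. Since $s^*-\tau=(\beta-1,\beta^2)\ne0$,
$$0<L^*=g\beta(2-\beta).$$
Hence $g>0$ and $\beta>0$.

Because $\beta\ne1$, we can shift the common origin of $\eta$, $x$ and $y$ so that the optimal linear rule is $y=\beta x$. Its error is then
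$$e(\theta)=y^*(\theta)-\eta=-(1-\beta)\eta+\beta^2\gamma,$$
and the agent's payoff under it is $V^*(\theta)=\beta\eta+\beta^2\gamma/2$.

*Step 1: consequences of (IC).* Fix a mechanism. Let $\bar y(\theta)$, $q(\theta)$ and $V=\bar y-q$ be the expected allocation, cost and payoff. Put $\delta=\bar y-y^*$ and $w=V-V^*$. For $\gamma>0$, let $p=\mathbb E_\theta[x-\eta]/\gamma$. Jensen's inequality gives $q\ge\gamma p^2/2$.

On the half-plane $\gamma>0$, (IC) implies that
$$\gamma V(\theta)+\eta^2/2=\max_{\theta'}\ \mathbb E_{\theta'}[\gamma y+\eta x-x^2/2],$$
with the maximum attained at $\theta'=\theta$. This function is thus convex, with subgradient $(\mathbb E_\theta x,\bar y(\theta))$ at $\theta$, as in Rochet (1987). It follows that $V$ is locally Lipschitz and $\bar y$ is locally bounded. Almost everywhere along any segment in the half-plane,
$$dV=p\,d\eta+(q/\gamma)\,d\gamma.\tag{A.3}$$

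We derive three relations.

(a) Along a vertical line, (A.3) gives $d(\gamma V)/d\gamma=\bar y$. Both $V$ and $\bar y$ are nondecreasing in $\gamma$ and bounded below by $V(\eta,0)$. So $\gamma V\to0$ as $\gamma\downarrow0$, and $V(\eta,\gamma)=\int_0^1\bar y(\eta,u\gamma)\,du$. The same holds for the linear rule. Writing $U_P$ for the uniform distribution on the vertical segment from a point $P$ down to $\gamma=0$, we obtain
$$w(P)=\int\delta\,dU_P.\tag{A.4}$$

(b) Let $P_0=(\eta_0,t_0)$ and $P_1=(\eta_1,t_1)=P_0+(t_1-t_0)(-\beta,1)$, with $0<t_0<t_1$. The Cauchy–Schwarz inequality gives, for every $x$,
$$\frac{(x-\eta_1)^2}{2t_1}\le\frac{(x-\eta_0)^2}{2t_0}+\frac{\beta^2(t_1-t_0)}2.$$
By (IC), $V(P_1)\ge V(P_0)-\beta^2(t_1-t_0)/2$. This holds with equality for $V^*$, so
$$w(P_1)\ge w(P_0).\tag{A.5}$$

(c) Let $P(t)=P_1+(t-t_1)(-2\beta,1)$ for $t\in[t_1,t_2]$, and let $P_2=P(t_2)$. Along this segment, (A.3) gives
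$$\bar y-V+t\frac{dV}{dt}=2q-2\beta pt\ \ge\ t(p^2-2\beta p)\ \ge\ -\beta^2t,$$
with equality for the linear rule. Hence $\delta/t^2+\frac{d}{dt}(w/t)\ge0$ almost everywhere, and
$$\int_{t_1}^{t_2}\frac{\delta(P(t))}{t^2}\,dt+\frac{w(P_2)}{t_2}-\frac{w(P_1)}{t_1}\ \ge\ 0.\tag{A.6}$$

*Step 2: a signed measure.* Call $(P_0,P_1,P_2)$ an *admissible path* if $t_2>t_1$, $e(P_0)<0<e(P_1)$, and the first coordinate of $P_2$ is negative. Let $\omega$ be the measure with density $t^{-2}$ along $P(t)$, and define
$$\chi=\omega+\frac{U_{P_2}}{t_2}-\frac{U_{P_0}}{t_1}.$$
By (A.4)–(A.6), every mechanism satisfies
$$\int\delta\,d\chi\ge0.\tag{A.7}$$
Direct integration gives
$$\int d\chi=0,\qquad\int\gamma\,d\chi=D\equiv\log\frac{t_2}{t_1}+\frac12-\frac{t_0}{2t_1}>0,\qquad\int\eta\,d\chi=-2\beta D.$$

The error $e$ is negative on the vertical segment below $P_0$. It is positive along $P(t)$, where it increases at rate $\beta(2-\beta)$. It is also positive on the vertical segment below $P_2$, because $\beta<1$. So
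$$dH=\frac gD\,\frac{d\chi}{e}$$
defines a finite positive measure with compact support. It satisfies
$$\int e\,dH=0,\qquad\int e\gamma\,dH=g,\qquad\int e^2\,dH=g\beta(2-\beta)=L^*.\tag{A.8}$$

*Step 3: completing the prior.* The pair $(e,\gamma)$ is a linear coordinate system, and (A.8) gives the correct values for all first and second moments involving $e$. We match the others by adding mass on the half-line $\{e=0,\ \gamma>0\}$. The added measure must have mass and $\gamma$-moments
$$m_0=1-\int dH,\qquad m_1=\mu_\gamma-\int\gamma\,dH,\qquad m_2=\mu_\gamma^2+\sigma_\gamma^2-\int\gamma^2\,dH.$$
A two-point measure with these moments exists if
$$m_0>0,\qquad m_1>0,\qquad m_0m_2>m_1^2.\tag{A.9}$$

Take $P_1=(0,a)$, $t_0=(1-\beta)a/2$ and $t_2=Ra$, with $a>0$ and $R>1$. This path is admissible, since $e(P_0)=\beta[t_0-(1-\beta)a]<0$. By scaling, $\int dH$ is proportional to $a^{-2}$, $\int\gamma\,dH$ is proportional to $a^{-1}$, and $\int\gamma^2dH$ does not depend on $a$.

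To evaluate the last integral, set $a=1$ and let $R\to\infty$. Then $D=\log R+O(1)$. The two vertical segments contribute $O(1)$ to $\int(\gamma^2/e)\,d\chi$, because $e\ge2\beta(1-\beta)(R-1)$ below $P_2$. Thus
$$\int\gamma^2\,dH=\frac gD\left[\int_1^R\frac{dt}{\beta^2+\beta(2-\beta)(t-1)}+O(1)\right]\ \longrightarrow\ \frac{g}{\beta(2-\beta)}=\frac{g^2}{L^*}.$$
The limit equals $\operatorname{Cov}(e,\gamma)^2/\operatorname{Var}(e)$. It is strictly less than $\sigma_\gamma^2$, since $\Sigma\succ0$ and $\beta\ne1$. So (A.9) holds if we choose $R$ large and then $a$ large.

Let $F^*$ be the resulting prior. It has compact support and moments $(\mu,\Sigma)$, and $e\,dF^*=(g/D)\,d\chi$. Expanding $y-\eta=e+(y-y^*)$ gives
$$\mathcal L(M,F^*)=L^*+\frac{2g}{D}\int\delta\,d\chi+\int\mathbb E_\theta\big[(y-y^*(\theta))^2\big]\,dF^*.$$
Part 1 now follows from (A.7).

*Step 4: uniqueness.* Let $\chi'$ and $D'$ come from any other admissible path. Replace $(\chi,D)$ in Step 3 by $(\chi+\varepsilon\chi',D+\varepsilon D')$. Relations (A.7) and (A.8) still hold, and so does (A.9) for small $\varepsilon>0$. The inequality in part 1 therefore holds for the new prior. A mechanism as in part 2 must then have $\delta=0$ almost everywhere on each of the three segments supporting $\chi'$.

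We can choose these segments as follows.

- Every point with $e<0$ and $\gamma>0$ is the point $P_0$ of an admissible path, since $e$ increases at rate $\beta$ in the direction $(-\beta,1)$.
- Every point with $e>0$ and $\eta\ge0$ is the point $P_1$ of an admissible path. Take $t_0$ small and $t_2$ large.
- Every point with $\eta<0$ and $\gamma>0$ lies below the point $P_2$ of an admissible path. Take $P_1=(0,a)$ with $a$ large, and $t_2=a+|\eta|/(2\beta)$.

These three regions cover the half-plane except for the line $e=0$, and each is covered by parallel segments. By Fubini's theorem, $\delta=0$ almost everywhere.

By (A.4) and continuity, $V=V^*$ whenever $\gamma>0$. The convex function in Step 1 is then differentiable, so its subgradient is unique. Hence $\bar y=y^*$ and $p=\beta$ at every such type. Finally, $q=\bar y-V=\gamma\beta^2/2$, so Jensen's inequality binds and $x=\eta+\beta\gamma$ with probability one. Every real $x$ arises in this way, so a deterministic rule must satisfy $Y(x)=\beta x$ everywhere. ∎
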